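# The size of the cohomology of the Faltings topos

Claude

*Autonomous unpublished manuscript*

**Contents.** 1. Introduction. 2. Notation and conventions. 3. Ranks of modules over a valuation ring. 4. Gauss fields and effective almost purity. 5. Frobenius and decompletion. 6. The upper bound. 7. The lower bound. 8. An exact formula in dimension one. 9. Application to the Faltings topos.

## 1. Introduction

**1.1.** This article determines how the generic stalks of the higher direct images from the Faltings topos grow with the rank of the coefficients.

Let $C$ be a complete algebraically closed extension of $\mathbb Q_p$, and $X$ a smooth $\mathcal O_C$-scheme of relative dimension $d\ge1$. Faltings' method [F1, F2] studies an $\mathbb F_p$-local system on $X_C$ by tensoring it with the structure sheaf of the Faltings topos and pushing forward to $X_{\text{ét}}$. By the results of Abbes and Gros [AG, §10], the stalks of these direct images at a generic point of the special fibre are the $\mathcal O_K$-modules

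$$H^i(L)=H^i(G_K,\,L\otimes_{\mathbb F_p}\mathcal O_{\overline K}/p).$$

Here $K$ is the completed fraction field of the strict localization, and $L$ is the representation of $G_K$ given by the local system.

These modules are not finitely generated. However, for every $\varepsilon>0$, the finitely generated submodules of $p^\varepsilon H^i(L)$ have a bounded number of generators. We write $\mathrm{rk}_\varepsilon H^i(L)$ for this bound. This almost finiteness is the local input of the finiteness and comparison theorems of Faltings, Scholze [Sc] and Zavyalov [Za].

**1.2.** For trivial $L$, the computation of $H^i(L)$ goes back to Tate [Ta] and Faltings [F1]; general valuation fields are treated by He [He]. For small coefficients, the $p$-adic Simpson correspondence [F3, AGT] computes the cohomology, up to bounded torsion, from a Higgs module of the same rank. For arbitrary $L$ of dimension $r$, it is therefore natural to ask whether $\mathrm{rk}_\varepsilon H^i(L)=O(r)$. Dévissage loses a power of $p$ at each step and gives only a polynomial bound.

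There is a second reason to ask. The fundamental group of a smooth proper rigid space is expected to be topologically finitely generated (see the introduction of [AHLS]). This would force the first cohomology group of a local system to have dimension $O(r)$. A linear bound on $\mathrm{rk}_\varepsilon$ is the local estimate from which one would hope to prove this consequence by Faltings' method.

**1.3.** We show that the linear bound holds if and only if $d=1$, and we find the true order of growth. For all $r\ge1$, $0\le i\le d$ and $0<\varepsilon<1$, we prove (6.1 and 7.3) that

$$c_1\,\varepsilon^{-d}\,r\,(1+\log r)^{d-1}\ \le\ \max_{\dim L=r}\mathrm{rk}_\varepsilon H^i(L)\ \le\ c_2\,\varepsilon^{-d}\,r\,(1+\log r)^{d-1},$$

where $c_1,c_2>0$ depend only on $p$ and $d$. No condition is placed on the ramification of $L$.

For $d=1$, the linear bound is refined by an exact formula (8.1):

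$$\mathrm{length}\big(p^{1/p}H^1(L)\big)=\dim L .$$

**1.4.** The logarithm is also visible globally. Suppose $X$ is projective, and twist the coefficients by the $m$-th power of a very ample line bundle. The module of global sections on the Faltings topos then has $\varepsilon$-rank $O(\varepsilon^{-d}m^d\,r(1+\log r)^{d-1})$. This order is attained on every abelian scheme with ordinary reduction (9.4).

The lower bound also limits the integral Simpson correspondence. For $d\ge2$, no extension of it to all coefficients modulo $p$ can preserve cohomology up to $p^\varepsilon$-torsion, even if it is allowed to multiply ranks by a constant (7.4).

We neither prove nor disprove the finite generation conjecture. Our extremal examples are unipotent, so their Betti numbers on a proper space are $O(r)$. They show that, for $d\ge2$, the local estimate suggested by the conjecture is false.

**1.5.** The upper bound is proved in three steps.

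1. An effective almost purity theorem descends $L\otimes\mathcal O_{\overline K}/p$ to level $O(\log r)$ of a Kummer tower.
2. Averaging over all twists by characters bounds the cohomology, at the cost of one logarithm for each of the $d$ directions.
3. In the first direction, this logarithm is spread over about $\log r$ scales, so some scale carries only a bounded part of it. Frobenius identifies all the scales, which removes that logarithm.

Several ingredients are borrowed. The conductor argument in 4.6 is a variant of Faltings' argument in [F1, I.1]. Lemma 4.4 measures ramification by the radius of a disc, in the spirit of [AS]. The rescaling of lengths by Frobenius comes from [F2].

The examples of §7 were suggested by the Kakeya problem over $\mathbb Z/p^k$. By the work of Arsovski [Ar] and Dhar [Dh], a small Kakeya set gives a small quotient of $\mathbb F_p[(\mathbb Z/p^k)^d]$ through which all characters factor modulo $p$; see also Dvir [Dv]. We use an explicit complete intersection instead, which works in every degree. Its equations are the interpolation polynomials whose valuations are estimated in [Ar].

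## 2. Notation and conventions

**2.1.** We write $v$ for the valuation of $C$ with $v(p)=1$, $\mathfrak m$ for the maximal ideal of $\mathcal O_C$, and $k$ for its residue field. We fix a ring section $k\to\mathcal O_C/p$ and a compatible system of $p$-power roots of unity.

Exponents of $p$ are taken in $v(C^\times)\supset\mathbb Q$, and $p^a$ denotes an element of $C$ of valuation $a$. A module is *almost zero* if it is killed by $\mathfrak m$.

**2.2.** The letter $V$ denotes a valuation ring extending $\mathcal O_C$, with the same value group.

A finitely presented torsion $V$-module is a finite sum $\bigoplus V/p^{\nu_j}$. Such modules are stable under kernels and cokernels. A map of finite free $V/p^\theta$-modules has, in suitable bases, a diagonal matrix with entries $p^\nu$, where $0\le\nu\le\theta$. We call these $\nu$ its *exponents*.

The length $\lambda(\bigoplus V/p^{\nu_j})=\sum\nu_j$ extends to all torsion modules [NR]. It is additive in short exact sequences and vanishes on almost zero modules. The length of a module is the supremum of the lengths of its finitely generated submodules.

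**2.3.** For commuting endomorphisms $g=(g_1,\dots,g_u)$ of a module $M$ and scalars $\chi=(\zeta_1,\dots,\zeta_u)$, we write $\mathrm K(g-\chi;M)$ for the Koszul complex of the $g_i-\zeta_i$, placed in degrees $[0,u]$.

If $\Gamma=\mathbb Z_p^d$ has basis $\gamma=(\gamma_1,\dots,\gamma_d)$ and $M$ is a discrete $\Gamma$-module killed by $p$, then $\mathrm K(\gamma-1;M)$ computes $H^*(\Gamma,M)$.

## 3. Ranks of modules over a valuation ring

**Definition 3.1.** For a $V$-module $M$ and $a\ge0$, let $\mathrm{rk}_aM$ be the supremum of the minimal numbers of generators of the finitely generated submodules of $p^aM$. A map is an *$a$-isogeny* if its kernel and cokernel are killed by $p^a$.

A finitely generated submodule of $V^n$ is free of rank at most $n$. Hence $\mathrm{rk}_a$ does not increase on passing to submodules or quotients, and

$$\mathrm{rk}_a\Big(\bigoplus V/p^{\nu_j}\Big)=\#\{j:\nu_j>a\}.$$

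In particular, on finitely presented torsion modules, $\mathrm{rk}_a$ is additive in direct sums and $a\cdot\mathrm{rk}_aM\le\lambda(M)$.

**Lemma 3.2.** *If $M_1\to M\to M_2$ is exact, then $\mathrm{rk}_{a+b}M\le\mathrm{rk}_aM_1+\mathrm{rk}_bM_2$. In particular, if there is an $a$-isogeny between $M$ and $N$, in either direction, then $\mathrm{rk}_{a+b}M\le\mathrm{rk}_bN$.*

Let $M_0\subset M$ be finitely generated. The image of $p^bM_0$ in $M_2$ has at most $\mathrm{rk}_bM_2$ generators. So $p^bM_0$ is generated by that many elements together with the image of a finitely generated submodule of $M_1$. Multiplying by $p^a$ gives the result.

**Lemma 3.3.** *Let $\mathrm K$ be a complex of finite free $V/p^\theta$-modules, and let $0<2c\le\theta$. Then*

$$\mathrm{rk}_{2c}H^i(\mathrm K)\le\mathrm{rk}_{c/2}H^i(\mathrm K/p^c).$$

Let $u$ and $w$ be the numbers of exponents $<c$ of the differentials $d^i$ and $d^{i-1}$ respectively. Put $n=\operatorname{rank}\mathrm K^i-u-w$. We show that $n$ lies between the two sides.

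Modulo $p^c$, the cycles contain a free module of rank $\operatorname{rank}\mathrm K^i-u$, and the boundaries are generated by $w$ elements. So the right side is at least $n$.

Next write $\mathrm K^i=F\oplus F'$ with $F$ and $F'$ free, $F$ of rank $w$, and $p^cF\subset\operatorname{im}d^{i-1}$. Then $d^i(F)$ is killed by $p^c$, so it is divisible by $p^{\theta-c}$, hence by $p^c$. Therefore $d^i|_{F'}$ has $u$ exponents $<c$, and $\mathrm{rk}_c\ker(d^i|_{F'})\le n$.

If $f+f'$ is a cycle, with $f\in F$ and $f'\in F'$, then $p^cf'$ is a cycle cohomologous to $p^c(f+f')$. So $p^cH^i(\mathrm K)$ lies in the image of $\ker(d^i|_{F'})$, and the left side is at most $n$.

**Lemma 3.4.** *Let $M$ be a finitely presented $V$-module killed by $p$ and generated by $R$ elements. Let $g$ be an endomorphism of $M$, and $q=p^m$. Then*

$$\sum_{\zeta\in\mu_q}\lambda(\ker(g-\zeta))=\sum_{\zeta\in\mu_q}\lambda(\operatorname{coker}(g-\zeta))\le R(m+1).$$

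The equality follows from the additivity of $\lambda$. For the inequality, lift $g$ to an endomorphism of $V^R$. We may then assume $M=(V/p)^R$.

After extending scalars, we may also assume that the fraction field of $V$ is algebraically closed. The lift is then triangular in some basis, with diagonal entries $\alpha_1,\dots,\alpha_R$. Hence

$$\lambda(\operatorname{coker}(g-\zeta))\le\sum_j\min(1,v(\alpha_j-\zeta)).$$

For $\alpha\in V$, let $\zeta_0\in\mu_q$ maximize $v(\alpha-\zeta_0)$. For $\zeta\ne\zeta_0$ we have $v(\alpha-\zeta)\le v(\zeta_0-\zeta)$, and $\sum_{\zeta\ne\zeta_0}v(\zeta_0-\zeta)=v(q)=m$. So each $\alpha_j$ contributes at most $m+1$.

**3.5.** Fix $q=p^m$. Let $M$ be finitely presented and killed by $p$, with commuting endomorphisms $g_1,\dots,g_u$. Put

$$h_a(M)=\sum_{\chi\in\mu_q^u}\ \sum_i\mathrm{rk}_aH^i(\mathrm K(g-\chi;M)).$$

If $u\ge1$, put

$$M^\sharp=\bigoplus_{\zeta\in\mu_q}\big(\ker(g_1-\zeta)\oplus\operatorname{coker}(g_1-\zeta)\big),$$

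equipped with the $u-1$ endomorphisms $g_2,\dots,g_u$.

The two-term complex defined by $g_1-\zeta$ is an extension of its shifted cokernel by its kernel, compatibly with $g_2,\dots,g_u$. The resulting long exact sequences and 3.2 give

$$h_{2a}(M)\le h_a(M^\sharp).\tag{3.5.1}$$

**Proposition 3.6.** *Under the hypotheses of 3.5, for every $a>0$,*

$$h_{4^ua}(M)\le\Big(\frac{2(m+1)}a\Big)^u\,\mathrm{rk}_aM.$$

We use induction on $u$; the case $u=0$ is trivial.

Multiplication by $p^a$ is a surjection $M\to p^aM$ whose kernel is killed by $p^a$. So the induced map $M^\sharp\to(p^aM)^\sharp$ also has kernel killed by $p^a$. The module $p^aM$ has $\mathrm{rk}_aM$ generators, so 3.2 and 3.4 give

$$\mathrm{rk}_{2a}M^\sharp\le\mathrm{rk}_a(p^aM)^\sharp\le\frac{\lambda((p^aM)^\sharp)}a\le\frac{2(m+1)}a\,\mathrm{rk}_aM .$$

By (3.5.1), $h_{4^ua}(M)\le h_{4^{u-1}\cdot2a}(M^\sharp)$. We conclude by applying the induction hypothesis to $M^\sharp$ and $2a$.

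## 4. Gauss fields and effective almost purity

**4.1.** A *Gauss field of dimension $d$*, with coordinates $t_1,\dots,t_d$, is the completion $F$ of the strict henselization of $C(t_1,\dots,t_d)$ for the Gauss valuation.

Its value group is $v(C^\times)$, and its residue field $\kappa_F$ is a separable closure of $k(t)$. The rings $\mathcal O_F/p^n$ are ind-étale over $(\mathcal O_C/p^n)[t]$. Since $\mathfrak m/p$ is a nil ideal, the topological invariance of étale algebras gives

$$\mathcal O_F/p\simeq\kappa_F\otimes_k\mathcal O_C/p.\tag{4.1.1}$$

**4.2.** We use the stability theorem of Grauert and Remmert: the Gauss valuation on $C(t)$ is defectless ([BGR, 5.3.2], [Ku]). It follows that for a finite extension $F'/F$ we have $[F':F]=[\kappa_{F'}:\kappa_F]$, and $\mathcal O_{F'}$ is finite free over $\mathcal O_F$. Since $\kappa_F$ is separably closed, the absolute Galois group of $F$ is pro-$p$.

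Moreover, $F'$ is again a Gauss field. Indeed, by Krasner's lemma it is the completed strict henselization of a valued finite extension $E$ of $C(t)$. Lift a separating transcendence basis of the residue field of $E$ to elements $t'$ of $E$. Then $E/C(t')$ has no defect, ramification index $1$ and separable residue extension, so it is unramified.

**4.3.** From now on, $K$ is a Gauss field of dimension $d\ge1$ with coordinates $T_1,\dots,T_d$. We fix an algebraic closure $\overline K$ and put

$$A=\mathcal O_K,\qquad\overline{\mathcal O}=\mathcal O_{\overline K},\qquad G=\operatorname{Gal}(\overline K/K).$$

For a finite extension $F$ of $K$, the $p$-adic completion $\widehat\Omega_F$ of $\Omega^1_{\mathcal O_F/\mathcal O_C}$ is free on the differentials of any system of coordinates. We regard $\Lambda(F)=\widehat\Omega_F\otimes\overline{\mathcal O}$ as a lattice in the $d$-dimensional space $\widehat\Omega_K\otimes\overline K$.

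For finite extensions $F\subset F'$ of $K$, let $\delta(F'/F)$ be the valuation of the different. Then

$$\delta(F'/F)=\lambda\big(\Lambda(F')/\Lambda(F)\big).\tag{4.3.1}$$

Indeed, both sides are additive in towers, so we may assume $[F':F]=p$. Then $\mathcal O_{F'}=\mathcal O_F[y]/(f)$, and both sides equal $v(f'(y))$.

**Lemma 4.4.** *If $F'/F$ is Galois with elementary abelian Galois group, then $\delta(F'/F)\le3d$.*

Let $t$ be coordinates of $F$. By formal étaleness, there is a unique $\mathcal O_C$-algebra map

$$\tau:\mathcal O_F\to\mathcal O_F\langle x_1,\dots,x_d\rangle,\qquad t_i\mapsto t_i+p^3x_i,$$

congruent to the inclusion modulo $p^3$. It reduces to the identity at $x=0$.

Write $F'=F(u_1^{1/p},\dots,u_s^{1/p})$, where the $u_j$ are units and $[F':F]=p^s$. Each $\tau(u_j)/u_j$ is congruent to $1$ modulo $p^3$, so the binomial series gives a $p$-th root of it equal to $1$ at $x=0$. Hence $\tau$ extends to a map $F'\to F'\langle x\rangle$ that is the identity at $x=0$. By integrality, this map sends $\mathcal O_{F'}$ into $\mathcal O_{F'}\langle x\rangle$.

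The coefficient of $x_i$ is then a derivation of $\mathcal O_{F'}$ extending $p^3\,\partial/\partial t_i$. Therefore $p^3\Lambda(F')\subset\Lambda(F)$, and we conclude by (4.3.1).

**4.5.** Put $K_n=K(T_1^{1/p^n},\dots,T_d^{1/p^n})$ and $K_\infty=\bigcup K_n$, with valuation rings $A_n$ and $A_\infty$. The ring $A_n$ is free over $A$ on the monomials $T^\alpha$, for $\alpha\in(p^{-n}\mathbb Z\cap[0,1))^d$. We have $\Lambda(K_n)=p^{-n}\Lambda(K)$.

The group $\Gamma=\operatorname{Gal}(K_\infty/K)$ is $\mathbb Z_p^d$, with its usual basis $\gamma_1,\dots,\gamma_d$. Each finite order character of $\Gamma$ occurs on exactly one line $AT^\alpha$ of $A_\infty$.

For a finite Galois extension $K'/K$, we put $K'_n=K'K_n$, with valuation ring $A'_n$, and $\delta_n=\delta(K'_n/K_n)$.

**Lemma 4.6.** *The sequence $(\delta_n)$ is non-increasing. If $m\ge n+\delta_n$, then $\delta_m\le\frac d{d+1}\,\delta_n$.*

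Let $m\ge n$ and $B=A'_n\otimes_{A_n}A_m$. The normalization $\widetilde B$ of $B$ is a product of copies of $A'_m$. The duals of $B$ and $\widetilde B$ for the trace form over $A_m$ are $p^{-\delta_n}B$ and $p^{-\delta_m}\widetilde B$. Hence $p^{\delta_n-\delta_m}\widetilde B\subset B$, which gives $\delta_m\le\delta_n$ and

$$p^{\delta_n-\delta_m}A'_m\subset A'_n\cdot A_m .$$

The factor on the left lies in $C$, so differentiating gives

$$p^{\delta_n-\delta_m}\Lambda(K'_m)\subset\Lambda(K'_n)+\Lambda(K_m).$$

If $m\ge n+\delta_n$, then $\Lambda(K'_n)\subset p^{-\delta_n}\Lambda(K_n)\subset\Lambda(K_m)$. By (4.3.1), we get $\delta_m\le d(\delta_n-\delta_m)$, as required.

**Proposition 4.7.** *For every $\rho>0$, there is an integer $c=c(p,d,\rho)$ with the following property. Let $L$ be a continuous $\mathbb F_p$-representation of $G$ of dimension $r\ge1$, let $K'$ be the field it cuts out, and put $\ell=1+\lceil\log_2r\rceil$. Then for $n\ge c\ell$,*

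$$4\delta_n+2p^{-n}\le\rho\,p^{-\ell}.$$

Since $G$ is pro-$p$, in a suitable basis its image lies in $1+\mathfrak n$, where $\mathfrak n$ is the algebra of strictly upper triangular matrices. The subgroups $1+\mathfrak n^{2^j}$ have elementary abelian successive quotients, and they are trivial once $2^j\ge r$. So 4.4 gives $\delta_0\le3d\ell$.

Define $n_0=0$ and $n_{s+1}=n_s+\lceil\delta_{n_s}\rceil$. By 4.6,

$$\delta_{n_s}\le\Big(\frac d{d+1}\Big)^s\delta_0,\qquad n_s\le s+(d+1)\delta_0 .$$

It suffices to take for $s$ a large enough multiple of $\ell$.

**Corollary 4.8.** *Let $N$ be a finite free $A_n/p^b$-module with a semilinear action of $\Gamma/p^n\Gamma$. Then the maps*

$$H^i(\Gamma,N\otimes_{A_n}A_\infty)\to H^i(G,N\otimes_{A_n}\overline{\mathcal O})$$

*have almost zero kernel and cokernel.*

This is Tate's argument. For every finite Galois extension $K'/K$ we have $\delta_n\to0$. So the image of the trace $\mathcal O_{K'K_\infty}\to A_\infty$ contains $\mathfrak m$.

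It follows that $H^j(\operatorname{Gal}(\overline K/K_\infty),\overline{\mathcal O}/p^b)$ is almost zero for $j>0$, and almost equal to $A_\infty/p^b$ for $j=0$. We conclude by the Hochschild–Serre spectral sequence.

## 5. Frobenius and decompletion

**5.1.** In §§5–8, a *representation* is a finite-dimensional continuous $\mathbb F_p$-representation of $G$. For a representation $L$ and $0<b\le1$, we consider the $A$-modules

$$H^i_b(L)=H^i(G,L\otimes\overline{\mathcal O}/p^b),\qquad H^i(L)=H^i_1(L).$$

**Proposition 5.2.** *We have $\mathrm{rk}_{a/p}H^i_{b/p}(L)=p^d\,\mathrm{rk}_aH^i_b(L)$.*

The $p$-th power map is a $G$-equivariant isomorphism $\overline{\mathcal O}/p^{b/p}\to\overline{\mathcal O}/p^b$. Since $L$ is defined over $\mathbb F_p$, it induces an isomorphism, functorial in $L$,

$$H^i_{b/p}(L)\simeq\varphi_*H^i_b(L).\tag{5.2.1}$$

Here $\varphi_*$ is restriction of scalars along the $p$-th power map $\varphi:A/p^{b/p}\to A/p^b$.

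By (4.1.1), $\varphi$ is finite free of rank $p^d$, and the image of the maximal ideal generates the maximal ideal. So $\varphi_*$ multiplies the minimal number of generators of a finitely generated module by $p^d$. Finally, $p^{a/p}\varphi_*M=\varphi_*(p^aM)$ for every $A/p^b$-module $M$.

**Proposition 5.3.** *Let $L$ be a representation of dimension $r$, cut out by $K'$. Let $n$ satisfy $\delta_n\le1/4$, and put*

$$\theta=1-2\delta_n,\qquad q=p^{2n},\qquad\rho_n=4\delta_n+2p^{-n}.$$

*There is a free $A/p^\theta$-module $P$ of rank $rq^d$, with a linear action of $\Gamma/q\Gamma$, such that for all $0<b\le\theta$:*

*(i) the complexes $\mathrm K(\gamma-\chi;P/p^b)$, for $\chi\in\mu_q^d$, are all isomorphic;*

*(ii) for each $i$, there is a $\rho_n$-isogeny $H^i(\mathrm K(\gamma-1;P/p^b))\to H^i_b(L)$.*

Write $\delta=\delta_n$ and $\Delta=\operatorname{Gal}(K'_n/K_n)$. Put $W=L\otimes A'_n/p$ and $M=W^\Delta$. Then $M$ is a finitely presented $A_n$-module with a semilinear action of $\Gamma/p^n\Gamma$.

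Choose a basis $(x_j)$ of $A'_n$ over $A_n$. Let $y_j\in A'_n$ be $p^\delta$ times the dual basis for the trace. For $h\in\Delta$, the sum $\sum_jx_j\,h(y_j)$ equals $p^\delta$ if $h=1$ and $0$ otherwise.

Consider the multiplication map $\mu:M\otimes_{A_n}A'_n\to W$ and the $A'_n$-linear map

$$\psi:W\to M\otimes_{A_n}A'_n,\qquad w\mapsto\sum_j\Big(\sum_{h\in\Delta}h(y_jw)\Big)\otimes x_j .$$

Both composites $\mu\psi$ and $\psi\mu$ are multiplication by $p^\delta$.

Put $M_1=p^\delta M$. Since $M_1\otimes A'_n\subset\psi(W)$, the module $M_1$ has at most $r$ generators. On the other hand, $\mu(M_1\otimes A'_n)$ contains $p^{2\delta}W\simeq(A'_n/p^\theta)^r$. So $M_1$ is a sum of $r$ cyclic modules, each of length at least $\theta$. Thus $N=M_1/p^\theta M_1$ is free of rank $r$ over $A_n/p^\theta$.

For $b\le\theta$, the map $\mu$ induces a $G$-equivariant map

$$(N/p^b)\otimes_{A_n}\overline{\mathcal O}\to L\otimes\overline{\mathcal O}/p^b$$

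between free modules of the same rank, with cokernel killed by $p^{2\delta}$. It is therefore a $2\delta$-isogeny, and it induces $4\delta$-isogenies on $G$-cohomology. By 4.8, the cohomology of its source is almost isomorphic to

$$H^i\big(\Gamma,(N/p^b)\otimes_{A_n}A_\infty\big)=\bigoplus_{\alpha\in(\mathbb Z[1/p]/p^{-n}\mathbb Z)^d}H^i(\Gamma,T^\alpha N/p^b).$$

Suppose $\alpha\notin q^{-1}\mathbb Z^d$. Then some $\gamma_j^{p^n}$ acts on $T^\alpha N$ by a root of unity $\zeta$ of order at least $p^{n+1}$. The corresponding summand is killed by $\zeta-1$, whose valuation is at most $p^{-n}$.

The remaining summands add up to $H^i(\Gamma,P/p^b)$, where $P=N\otimes_{A_n}A_{2n}$. This proves (ii).

For $\alpha\in q^{-1}\mathbb Z^d$, multiplication by $T^\alpha$ is an $A$-linear automorphism of $P$. It conjugates $(\gamma_j)$ into $(\zeta_j\gamma_j)$, and every $(\zeta_j)\in\mu_q^d$ arises in this way. This proves (i).

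**Corollary 5.4.** *The module $H^i_b(L)$ is almost zero for $i>d$. For $0<c\le1/4$, we have*

$$\mathrm{rk}_{3c}H^i(L)\le\mathrm{rk}_{c/4}H^i_c(L).$$

Reduction $H^i(L)\to H^i_\theta(L)$ is a $2\delta_n$-isogeny, and $\rho_n\to0$. So the first assertion follows from 5.3(ii).

For the second, choose $n$ with $\rho_n\le c/4$ and put $\mathrm K=\mathrm K(\gamma-1;P)$. Then 3.2, 5.3(ii) and 3.3 give

$$\mathrm{rk}_{3c}H^i(L)\le\mathrm{rk}_{2c}H^i(\mathrm K)\le\mathrm{rk}_{c/2}H^i(\mathrm K/p^c)\le\mathrm{rk}_{c/4}H^i_c(L).$$

## 6. The upper bound

**Theorem 6.1.** *There is a constant $c_2=c_2(p,d)$ such that, for every representation $L$ of dimension $r\ge1$, every $i$ and every $0<\varepsilon<1$,*

$$\mathrm{rk}_\varepsilon H^i(L)\le c_2\,\varepsilon^{-d}\,r\,(1+\log r)^{d-1}.$$

Let $j$ be minimal with $4p^{-j}\le\varepsilon$. By 5.4 and 5.2,

$$\mathrm{rk}_\varepsilon H^i(L)\le\mathrm{rk}_{p^{-j}/4}H^i_{p^{-j}}(L)=p^{jd}\,\mathrm{rk}_{1/4}H^i(L)\le(4p/\varepsilon)^d\,\mathrm{rk}_{1/4}H^i(L).$$

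It therefore suffices to treat $\varepsilon=1/4$, which we do in 6.2 and 6.3.

**6.2.** We first choose a scale. Put $\ell=1+\lceil\log_2r\rceil$. By 4.7, we can take $n=c\ell$, with $c$ depending only on $p$ and $d$, such that $\rho_n\le p^{-\ell}/8$. Let $P$ be the module of 5.3, and put $m=2n$, so that $q=p^m$.

List the exponents $\nu$ of all the endomorphisms $\gamma_1-\zeta$ of $P$, for $\zeta\in\mu_q$, with multiplicity. By 3.4,

$$\sum\nu\le rq^d(m+1).$$

For $1\le j\le\ell$, put $a_j=4^{-d-1}p^{-j}$, and let $e_j$ be the number of $\nu$ with $\nu>a_j$. For a given $\nu$, the $a_j$ smaller than $\nu$ add up to at most $2\nu$. Hence $\sum_ja_je_j\le2\sum\nu$. So there is an index $j$ with

$$e_j\le\frac{2\,rq^d(m+1)}{\ell\,a_j}.\tag{6.2.1}$$

We fix this $j$, and write $a=a_j$ and $b=p^{-j}$. Note that $a<b\le1/2\le\theta$.

**6.3.** Apply 3.5 to $M=P/p^b$ and $\gamma_1,\dots,\gamma_d$. Since $M$ is free over $A/p^b$, the kernel and the cokernel of $\gamma_1-\zeta$ are both isomorphic to $\bigoplus A/p^{\min(b,\nu)}$, where $\nu$ runs over the exponents of $\gamma_1-\zeta$ on $P$. Thus $\mathrm{rk}_aM^\sharp=2e_j$.

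We have $2\cdot4^{d-1}a=b/8$. So (3.5.1), 3.6 and (6.2.1) give

$$h_{b/8}(M)\le h_{4^{d-1}a}(M^\sharp)\le\Big(\frac{2(m+1)}a\Big)^{d-1}2e_j\le\frac{2^{d+1}(m+1)^d\,rq^d}{\ell\,a^d}.$$

By 5.3(i), the left side equals $q^d\sum_i\mathrm{rk}_{b/8}H^i(\mathrm K(\gamma-1;M))$. Since $\rho_n\le b/8$, we deduce from 5.3(ii) and 3.2 that

$$\mathrm{rk}_{b/4}H^i_b(L)\le2^{d+1}\,4^{d(d+1)}\,p^{jd}\,\frac{(m+1)^d}\ell\,r .$$

By 5.2, the left side is $p^{jd}\,\mathrm{rk}_{1/4}H^i(L)$, so the factor $p^{jd}$ cancels. As $m+1\le(2c+1)\ell$, we obtain

$$\mathrm{rk}_{1/4}H^i(L)\le2^{d+1}\,4^{d(d+1)}\,(2c+1)^d\,r\,\ell^{d-1}.$$

This proves 6.1.

## 7. The lower bound

**7.1.** For an integer $s\ge0$, put

$$e=\sum_{j=1}^{p^s}p^{v(j)}=p^s\Big(1+s\,\frac{p-1}p\Big).$$

In $\mathbb F_p[z_1,\dots,z_d]$, consider the polynomials

$$f_1=(z_1-1)^e,\qquad f_j=\prod_{a=0}^{p^s-1}(z_j-z_1^a)\quad(2\le j\le d).$$

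Let $L_s=\mathbb F_p[z]/(f_1,\dots,f_d)$. Its dimension is $r_s=e\,p^{s(d-1)}$. Each $z_j-1$ is nilpotent in $L_s$. So letting $\gamma_j$ act by $z_j$ makes $L_s$ a representation of $\Gamma$, hence of $G$.

For $\chi\in\mu_{p^\infty}^d$, define $b(\chi)\in[0,1]$ by requiring that the elements $f_j(\chi)$ generate the ideal $(p^{b(\chi)})$ of $\mathcal O_C/p$.

**Lemma 7.2.** *(i) For $0\le i\le d$,*

$$H^i\big(\mathrm K(\gamma-\chi;L_s\otimes\mathcal O_C/p)\big)\simeq(\mathcal O_C/p^{b(\chi)})^{\binom di}.$$

*(ii) For $0<\varepsilon<1$, the number of $\chi$ with $b(\chi)>\varepsilon$ is at least*

$$\frac{r_s\,(1+s/2)^{d-1}}{2\,p^d\,\varepsilon^d}.$$

(i) Put $S=\mathcal O_C/p$. The sequences $(f_j)$ and $(z_j-\zeta_j)$ are both regular in $S[z]$, because they are triangular and monic. We can therefore compute the derived tensor product of the two quotients with either Koszul resolution. So the complex in question is quasi-isomorphic to the Koszul complex of $f_1(\chi),\dots,f_d(\chi)$ on $S$.

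After a change of basis, this sequence becomes $(p^{b(\chi)},0,\dots,0)$. The kernel and the cokernel of $p^{b(\chi)}$ on $S$ are both isomorphic to $\mathcal O_C/p^{b(\chi)}$, which gives (i).

(ii) In $\mathbb F_p[z_1^{\pm1}]$, the element $z_1^j-1$ is divisible by $(z_1-1)^{p^t}$ whenever $p^t$ divides $j$. Let $u\ge0$ be an integer. As $a$ runs from $0$ to $p^s-1$, the difference $u-a$ runs over all classes modulo $p^s$. Hence

$$(z_1-1)^e\ \text{ divides }\ \prod_{a=0}^{p^s-1}(z_1^u-z_1^a).$$

It follows that $b(\chi)\ge\min(1,e\,v(\zeta-1))$ for every $\chi$ of the form $(\zeta,\zeta^{u_2},\dots,\zeta^{u_d})$.

Let $B$ be the largest power of $p$ with $B\le e/\varepsilon$. If $\zeta$ has order $B$, then $v(\zeta-1)>1/B$, so $b(\chi)>\varepsilon$. The number of such $\chi$ is at least

$$\frac{B^d}2\ge\frac{e^d}{2p^d\varepsilon^d}.$$

Finally, $e^d=r_s\,(e/p^s)^{d-1}\ge r_s(1+s/2)^{d-1}$.

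**Theorem 7.3.** *There is a constant $c_1=c_1(p,d)>0$ with the following property. For every $r\ge1$, there is a representation $L$ of $\Gamma$ of dimension $r$ such that, for all $0\le i\le d$ and $0<\varepsilon<1$,*

$$\mathrm{rk}_\varepsilon H^i(L)\ge c_1\,\varepsilon^{-d}\,r\,(1+\log r)^{d-1}.$$

By 4.5 and 4.8, the module $H^i(L_s)$ is almost isomorphic to

$$\bigoplus_{\chi\in\mu_{p^\infty}^d}H^i\big(\mathrm K(\gamma-\chi;L_s\otimes\mathcal O_C/p)\big)\otimes_{\mathcal O_C}A .$$

By 7.2(i) and 3.2, $\mathrm{rk}_\varepsilon H^i(L_s)$ is thus at least the number in 7.2(ii).

Let $s$ be maximal with $r_s\le r$; it exists because $r_0=1$. Let $L$ be the direct sum of $\lfloor r/r_s\rfloor$ copies of $L_s$ and a trivial representation, of total dimension $r$. Then

$$\mathrm{rk}_\varepsilon H^i(L)\ge\frac{r\,(1+s/2)^{d-1}}{4\,p^d\,\varepsilon^d}.$$

Since $r<r_{s+1}\le(s+2)p^{d(s+1)}$, the ratio $(1+\log r)/(1+s/2)$ is bounded in terms of $p$ and $d$. The theorem follows.

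**Corollary 7.4.** *Let $L$ be as in 7.3, and $0<\varepsilon<1$. Let $(M,\vartheta)$ be a Higgs module over $A/p$ such that there is an $\varepsilon$-isogeny between $\ker\vartheta$ and $H^0(L)$. Then $M$ needs at least $c_1\varepsilon^{-d}\,r(1+\log r)^{d-1}$ generators. For $d\ge2$, this is not $O(r)$.*

Indeed, 3.2 gives $\mathrm{rk}_\varepsilon H^0(L)\le\mathrm{rk}_0\ker\vartheta\le\mathrm{rk}_0M$.

## 8. An exact formula in dimension one

**Theorem 8.1.** *Suppose $d=1$. For every representation $L$,*

$$\lambda\big(p^{1/p}H^1(L)\big)=\dim L .$$

We work modulo modules of length zero. By 5.4, the modules $H^2_b(L)$ vanish. So the reduction maps $H^1(L)\to H^1_b(L)$ are surjective. It follows that the image of the map $H^1_{1-b}(L)\to H^1(L)$ induced by multiplication by $p^b$ is $p^bH^1(L)$. In particular, we have an exact sequence

$$0\to p^{1/p}H^1(L)\to H^1(L)\to H^1_{1/p}(L)\to0 .\tag{8.1.1}$$

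By 6.1, the modules $p^bH^i(L)$ have finite length for all $b>0$.

We claim that $\lambda(p^{1/p}H^1(L))$ is additive in $L$. An exact sequence $0\to L'\to L\to L''\to0$ gives exact sequences

$$0\to D_b\to H^1_b(L')\to H^1_b(L)\to H^1_b(L'')\to0,\tag{8.1.2}$$

where $D_b$ is the image of the connecting map $\partial:H^0_b(L'')\to H^1_b(L')$.

The module $D_1$ has finite length. Indeed, the $p^{1/2}$-torsion of $H^0(L'')$ is the image of $H^0_{1/2}(L'')$. So $\partial$ maps it into the image of $H^1_{1/2}(L')$, which is $p^{1/2}H^1(L')$. The quotient of $H^0(L'')$ by this torsion is $p^{1/2}H^0(L'')$. Both of these modules have finite length.

By (5.2.1), $D_{1/p}\simeq\varphi_*D_1$. For $d=1$ we have $\varphi_*(A/p^a)\simeq(A/p^{a/p})^p$, so $\varphi_*$ preserves lengths. Hence $\lambda(D_{1/p})=\lambda(D_1)<\infty$. The kernel and the cokernel of the reduction map $D_1\to D_{1/p}$ therefore have the same length.

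Now compare (8.1.2) for $b=1$ and $b=1/p$ through the reduction maps. The snake lemma and (8.1.1) give the claimed additivity.

Since $G$ is pro-$p$, it remains to treat $L=\mathbb F_p$. By 4.8, $H^1(\mathbb F_p)$ is almost isomorphic to $\bigoplus_{\zeta\in\mu_{p^\infty}}A/(p,\zeta-1)$. The summands with $\zeta^p\ne1$ are killed by $p^{1/p}$. So the length in question is

$$\Big(1-\frac1p\Big)+(p-1)\Big(\frac1{p-1}-\frac1p\Big)=1 .$$

## 9. Application to the Faltings topos

**9.1.** Let $X$ be a smooth $\mathcal O_C$-scheme of relative dimension $d\ge1$. Let $\widetilde E$ be the Faltings topos of $X_C\to X$, with its projections

$$\sigma:\widetilde E\to X_{\text{ét}},\qquad\beta:\widetilde E\to(X_C)_{\text{fét}}$$

([AG, 10.1 and 10.6]). Let $\overline{\mathscr B}$ be the sheaf associated with the presheaf that sends $(Y\to U)$ to the ring of functions on the integral closure of $U$ in $Y$.

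For an $\mathbb F_p$-local system $\mathbb L$ on $X_C$, put

$$\mathscr M(\mathbb L)=\beta^*\mathbb L\otimes_{\mathbb F_p}\overline{\mathscr B}/p .$$

Let $x$ be a geometric point of $X_k$, and $R_x$ the strict localization of $X$ at $x$. Let $\overline R_x$ be the integral closure of $R_x$ in a universal cover of $\operatorname{Spec}R_x[1/p]$, and $\Pi_x$ the group of this cover. By [AG, 9.8, 10.30 and 10.37],

$$\big(R^i\sigma_*\mathscr M(\mathbb L)\big)_x\simeq H^i(\Pi_x,\,L\otimes\overline R_x/p),\tag{9.1.1}$$

where $L$ is the fibre of $\mathbb L$.

If $x$ lies over a generic point of $X_k$, the completion of $R_x[1/p]$ is a Gauss field $K$, and (9.1.1) is $H^i(L)$. So 6.1 and 8.1 describe the generic stalks of $R^i\sigma_*\mathscr M(\mathbb L)$. The representations of 7.3 come from local systems on the generic fibre of $\mathbb G_m^d$.

**9.2.** Suppose now that $X$ is projective with connected special fibre. Let $\mathscr H$ be a very ample line bundle of degree $D$.

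A general linear projection gives sections $x_0,\dots,x_d$ of $\mathscr H$ defining a finite map $X\to\mathbb P^d$ that is étale at the generic point $\eta$ of $X_k$. We take $T_j=x_j/x_0$ as coordinates of $K$, and set $T_0=1$. Let $\kappa\subset\overline\kappa$ be the residue fields of $K\subset\overline K$.

For an integer $m\ge0$, consider the $\mathcal O_C$-module

$$W_m(\mathbb L)=\Gamma\big(X,\sigma_*\mathscr M(\mathbb L)\otimes\mathscr H^{\otimes m}\big)=H^0\big(\widetilde E,\mathscr M(\mathbb L)\otimes\sigma^*\mathscr H^{\otimes m}\big).$$

Trivializing $\mathscr H$ by $x_0$, we obtain a map

$$W_m(\mathbb L)\to H^0(L)\subset L\otimes\overline{\mathcal O}/p .\tag{9.2.1}$$

A nonzero element of the target can be written $p^ae$, with $a<1$ and with $e$ having nonzero image $\bar e$ in $L\otimes\overline\kappa$. We call $\bar e$ its *leading term*; it is well defined up to $k^\times$. We extend a valuation of $\overline\kappa$ to $L\otimes\overline\kappa$ by taking the minimum over the coordinates.

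**Lemma 9.3.** *The map (9.2.1) is injective. If $\bar e$ is the leading term of an element of $W_m(\mathbb L)$, then for every valuation $u$ of $\overline\kappa$ trivial on $k$,*

$$u(\bar e)\ge m\cdot\min_{0\le j\le d}u(T_j).\tag{9.3.1}$$

Let $w\in W_m(\mathbb L)$ have image of valuation $a\le1$, where $a=1$ means that the image is zero. Let $x$ be a geometric point of $X_k$ at which $x_j$ does not vanish. By (9.1.1), $w/x_j^m$ defines a $\Pi_x$-invariant element of $L\otimes\overline R_x/p$.

The group $\Pi_x$ permutes transitively the extensions to $\overline R_x$ of the valuation of $R_x$ at the prime $\mathfrak mR_x$. So lifts to $\overline R_x$ of the coordinates of $w/x_j^m$ have valuation at least $a$ for all these extensions.

After division by $p^a$, these lifts have minimal polynomials with coefficients in $R_x[1/p]\cap(R_x)_{\mathfrak mR_x}$. This ring is $R_x$, because $R_x/p\simeq(R_x\otimes k)\otimes_k\mathcal O_C/p$ and $R_x\otimes k$ is a domain. Hence $w/x_j^m$ is divisible by $p^a$ in $L\otimes\overline R_x/p$. For $a=1$, this proves injectivity.

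Given $u$, take for $x$ its centre on $X_k$. The valuation ring of $u$ in $\kappa$ is strictly henselian, so we may choose the specialization map $R_x\otimes k\to\kappa$ to land in it. By the above, the coordinates of $\bar e/T_j^m$ are integral over $R_x\otimes k$. This gives (9.3.1).

**Theorem 9.4.** *Keep the hypotheses of 9.2, and let $0<\varepsilon<1$.*

*(i) For every local system $\mathbb L$ of rank $r\ge1$ and every $m\ge0$,*

$$\mathrm{rk}_\varepsilon W_m(\mathbb L)\le c_2\,D\,(m+1)^d\,\varepsilon^{-d}\,r\,(1+\log r)^{d-1}.$$

*(ii) Suppose $X$ is an abelian scheme with ordinary special fibre. For every $r\ge1$, there is a local system $\mathbb L$ of rank $r$ such that, for all $m\ge1$,*

$$\mathrm{rk}_\varepsilon W_m(\mathbb L)\ge\frac{c_1}{d!}\,D\,m^d\,\varepsilon^{-d}\,r\,(1+\log r)^{d-1}.$$

(i) Let $W$ be a finitely generated submodule of $W_m(\mathbb L)$. By 9.3, it embeds in $L\otimes\mathcal O_F/p$ for some finite extension $F/K$. This module is free over $\mathcal O_C/p$ by (4.1.1). So $W$ is generated by elements $p^{a_j}e_j$, where the $e_j$ are part of a basis.

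Then $N=\mathrm{rk}_\varepsilon W$ is the number of $j$ with $a_j<1-\varepsilon$. The corresponding leading terms $\bar e_1,\dots,\bar e_N$ are linearly independent over $k$. Every element of their $k$-span $U$ satisfies (9.3.1).

We claim that they are linearly independent over $k(T_1^{m+1},\dots,T_d^{m+1})$. Suppose that

$$\sum_{a\ge0}T_1^{(m+1)a}f_a=0,\qquad f_a\in k(T_2,\dots,T_d)\cdot U .$$

Put $g=f_0/T_1^{m+1}$, and let $u$ be a valuation of $\overline\kappa$ trivial on $k(T_2,\dots,T_d)$. We use (9.3.1) in two cases.

- If $u(T_1)\ge0$, the relation gives $u(g)\ge0$.
- If $u(T_1)<0$, then $u(g)\ge-u(T_1)>0$.

So the coordinates of $g$ have no poles, and are therefore algebraic over $k(T_2,\dots,T_d)$. They also have a zero, so they vanish. Hence $f_0=0$, and by induction all $f_a=0$. Repeating the argument with $T_2,\dots,T_d$ proves the claim.

The field $k(X_k)$ has degree $D(m+1)^d$ over $k(T_1^{m+1},\dots,T_d^{m+1})$. So at least $N/(D(m+1)^d)$ of the $\bar e_j$ are independent over $k(X_k)$.

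These vectors come from global sections, so they are invariant under the decomposition group at $\eta$, which surjects onto $\operatorname{Gal}(\kappa/k(X_k))$. Considering a relation of minimal length shows that they remain independent over $\kappa$.

The corresponding $e_j$ thus span a free $A/p$-module, and the elements $p^{a_j}e_j$ lie in $H^0(L)$. Therefore

$$N\le D(m+1)^d\,\mathrm{rk}_\varepsilon H^0(L),$$

and (i) follows from 6.1.

(ii) Since $C$ is algebraically closed, the connected–étale sequence of the $p$-divisible group of the dual abelian scheme splits. Dualizing, we get a tower of isogenies $X_n\to X$ with kernels $\mu_{p^n}^d$. Its generic fibre is a $\Gamma$-torsor, so the representation $L$ of 7.3 defines a local system $\mathbb L$.

The direct image of $\mathcal O_{X_n}$ is a sum $\bigoplus_{\chi\in\mu_{p^n}^d}\mathscr L_\chi$ of line bundles algebraically equivalent to zero, where $\Gamma$ acts on $\mathscr L_\chi$ by $\chi^{-1}$. Taking $\Gamma$-invariants in $L\otimes\mathcal O_{X_n}/p$ gives a map

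$$\bigoplus_\chi H^0\big(\mathrm K(\gamma-\chi;L\otimes\mathcal O_C/p)\big)\otimes_{\mathcal O_C}\Gamma(X,\mathscr L_\chi\otimes\mathscr H^{\otimes m})\to W_m(\mathbb L).$$

Since $X_n$ is smooth with irreducible special fibre, its composite with (9.2.1) is injective.

By the Riemann–Roch and vanishing theorems for abelian varieties, $\Gamma(X,\mathscr L_\chi\otimes\mathscr H^{\otimes m})$ is free of rank $Dm^d/d!$. For $n$ large, (ii) now follows from 7.2 and the count made in the proof of 7.3.
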